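\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{S}^1}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\Homeo}{\mathsf{Homeo}}
\newcommand{\BS}{\mathsf{BS}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\rot}{\mathsf{rot}}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
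\newtheorem{rem}[thm]{Remark}

\title{Counting intervals as an obstruction to smoothability\\ for piecewise affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonatti, Lodha and Triestino proved that, for Galois hyperbolic $\lambda>1$, the group generated by $x\mapsto x+1$ and the two halves of the homothety $x\mapsto\lambda x$ has no faithful $C^1$ action on the interval: a specific commutator always acts trivially. Their argument rests on the rigidity theorems of Bonatti, Monteverde, Navas and Rivas and on the $C^1$ Sacksteder theorem. We give a short proof which uses neither. It needs only Poincar\'e's rotation number and one interval count of Cantwell-Conlon type, which we prove.

The same proof shows that all $C^1$ actions on the circle are metabelian and non-faithful. There the original statement needs a correction: the commutator is always in the kernel if and only if the primitive minimal polynomial of $\lambda$ takes the value $\pm1$ at $1$.
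\footnote{\textbf{MSC\textup{2010}:} Primary 37C85, 57M60. Secondary 37E05, 37E10.}
\end{abstract}

\tableofcontents

\section{Introduction}

Thurston's stability theorem \cite{Th} forces groups of $C^1$ diffeomorphisms of the interval to be locally indicable. Groups of piecewise affine or piecewise projective homeomorphisms of the line pass this test, so other obstructions are needed for them. Bonatti, Lodha and Triestino \cite{BLT} found one in the following family of groups, and applied it to the nonamenable groups of Monod \cite{monod} and Lodha-Moore \cite{LM}. For $\lambda>1$, consider:
\begin{itemize}
\item the homothety $a\colon x\mapsto\lambda x$,
\item its right half $a_+$, equal to $a$ on $[0,+\infty)$ and to the identity on $(-\infty,0]$,
\item the translation $b\colon x\mapsto x+1$.
\end{itemize}
Set $G_\lambda=\langle a,a_+,b\rangle\subset\Homeo_+(\R)$ and, for $j\ge1$,
\[
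c_j=[b^j,a_+b^ja_+^{-1}].
\]
This element is nontrivial, because the displacement of $a_+b^ja_+^{-1}$ is $j$ near $-\infty$ and $\lambda j$ near $+\infty$, and so is not periodic.

An algebraic number is \emph{Galois hyperbolic} if none of its conjugates has modulus $1$. All rationals $\lambda>1$ are examples. Our purpose is to give a simple, self-contained proof of the main theorem of \cite{BLT} (Theorems 1.1 and 2.5 there; numbers and statements refer to the arXiv version).

\begin{thm}[Bonatti-Lodha-Triestino]\label{t:interval}
Let $\lambda>1$ be Galois hyperbolic. Every morphism $\rho\colon G_\lambda\to\Diff^1_+([0,1])$ has metabelian image and contains $c_1$ in its kernel. In particular it is not injective.
\end{thm}

In \cite{BLT} the same is asserted for the circle. Non-injectivity does hold there, but the assertion about $c_1$ is false for some $\lambda$, for instance $\lambda=3$. To state exactly what is true, let $P\in\Z[t]$ be the primitive minimal polynomial of $\lambda$ and put
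\[
m=|P(1)|\ge1 .
\]
For $\lambda=p/q$ in lowest terms, $m=p-q$.

\begin{thm}\label{t:circle}
Let $\lambda>1$ be Galois hyperbolic.
\begin{enumerate}[(1)]
\item Every morphism $\rho\colon G_\lambda\to\Diff^1_+(\T)$ has metabelian image, and its kernel contains $c_j$ whenever $\rho(b^j)$ has a fixed point. This always applies to $j=m$, so $\rho$ is not injective.
\item If $m\ge2$, there is a morphism $G_\lambda\to\Diff^\infty_+(\T)$ whose kernel does not contain $c_1$.
\end{enumerate}
\end{thm}

Thus we prove the circle statement of \cite{BLT} as it stands when $m=1$, which includes $\lambda=2$, and we disprove and repair it when $m\geq2$. The proof also yields the classification of actions on the interval (Theorem~\ref{t:key}) and the non-smoothability of the defining action for every $\lambda>1$ (Corollary~\ref{c:natural}).

\smallskip

Section~\ref{s:defs} contains the notation. Section~\ref{s:mech} outlines the argument and compares it with earlier work. Section~\ref{s:aff} treats the affine subgroup $\langle a,b\rangle$. In Section~\ref{s:G} we add $a_+$ and prove Theorem~\ref{t:interval}, and in Section~\ref{s:circle} we prove Theorem~\ref{t:circle}.

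\section{Some definitions and notation}\label{s:defs}

Unless stated otherwise, $\lambda>1$ is Galois hyperbolic, of degree $d$. Put $\Lambda=\Z[\lambda,\lambda^{-1}]$. For $r\in\Lambda$, the translation $b_r\colon x\mapsto x+r$ belongs to $A_\lambda=\langle a,b\rangle$, and $ab_ra^{-1}=b_{\lambda r}$. We set $a_-=aa_+^{-1}$. We write $G_-$ and $G_+$ for the subgroups of $G_\lambda$ supported in $(-\infty,0]$ and in $[0,+\infty)$ under the defining action. Then $a_\pm\in G_\pm$, and
\begin{equation}\label{e:rel}
[G_-,G_+]=1,\qquad b_t\,G_\pm\, b_t^{-1}\subset G_\pm\quad\text{for } t\in\Lambda,\ \pm t\ge0 .
\end{equation}

The letter $M$ stands for $[0,1]$ or for the circle of length $1$. We write $|I|$ for the length of an interval, $Df$ for the derivative, and $\supp f$ for the open set of points moved by $f$. A fixed point $s$ of $f$ is \emph{hyperbolic} if $Df(s)\ne1$.

We use the following classical facts, due to Poincar\'e (see \cite{navas-book}).
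\begin{itemize}
\item The rotation number $\rot\colon\Homeo_+(\T)\to\R/\Z$ is invariant under conjugation and additive on commuting maps. It vanishes exactly on the maps with a fixed point, and the periodic points of such a map are fixed. On $[0,1]$ we set $\rot=0$.
\item An increasing homeomorphism $h$ of $\R$ commuting with $x\mapsto x+1$ has a translation number $\tau(h)$, which is additive on commuting maps. For all $x$ one has $|h(x)-x-\tau(h)|\le1$, and $h(x)>x$ if $\tau(h)>0$.
\end{itemize}

\begin{dfn}
Let $\kappa$ be a positive real root of $P$, and $\sigma_\kappa\colon\Lambda\to\R$ the ring embedding with $\sigma_\kappa(\lambda)=\kappa$. Taking the affine germ of an element of $G_\lambda$ at $\pm\infty$, and applying $\sigma_\kappa$ to its coefficients, defines an affine action $\rho_\pm^\kappa$ on $\R$. In it, $b$ acts as $x\mapsto x+1$, both $a$ and $a_\pm$ act as $x\mapsto\kappa x$, and $a_\mp$ acts trivially.
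\end{dfn}

Theorem~\ref{t:interval} will follow from a more precise result.

\begin{thm}\label{t:key}
For every morphism $\rho\colon G_\lambda\to\Diff^1_+([0,1])$ there is a finite, possibly empty, family of disjoint invariant open intervals such that:
\begin{enumerate}[(1)]
\item on each of them the action is topologically conjugate to some $\rho_\pm^\kappa$;
\item on the complement of their union, $b$ acts trivially and the action is abelian.
\end{enumerate}
\end{thm}

\begin{rem}
For rational $\lambda$ this is \cite[Thm.~6.12]{BLT}. For irrational $\lambda$, only $\kappa=\lambda$ is listed there, but the other positive roots do occur (take $\lambda=3+\sqrt2$ and $\kappa=3-\sqrt2$). Indeed $\rho_\pm^\kappa$ extends smoothly to the projective line cut open at $\infty$. The number $\kappa$ is a conjugacy invariant, being the translation number of $aba^{-1}$ relative to $b$.
\end{rem}

\section{The mechanisms and their history}\label{s:mech}

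The first mechanism is a \emph{count of intervals}. The $2^n$ translations by $\sum_{i\le n}\eps_i\lambda^{\pm i}$, with $\eps_i\in\{0,1\}$, are words of length $O(n)$ in $a$ and $b$. In suitable regions their derivatives are subexponential, so an interval with exponentially many disjoint images must be exponentially short. This argument is due to Cantwell and Conlon \cite{CC}. It was taken up by Navas \cite{navas-locind} and by Guelman and Liousse \cite{GL}, and Lemma~\ref{l:count} is a version of the estimate in \cite{GL}.

The proof in \cite{BLT} quotes from Bonatti, Monteverde, Navas and Rivas \cite{BMNR} that nonabelian $C^1$ actions of $A_\lambda$ on the interval, without interior global fixed points, are conjugate to affine actions and have a hyperbolic fixed point. In \cite{BMNR} this takes three separate arguments. Wandering components of the support of the translations are excluded in \S4.1, through a series of lemmas on the direction and size of displacement vectors. Minimality is proved in \S4.2, and the multiplier is computed in \S4.3, by arguments involving growth of orbits. We draw everything we need from the single Lemma~\ref{l:count}. It excludes wandering components in any degree, because translation numbers form a linear recurrence and so have exponentially many separated subset sums (Proposition~\ref{p:periodic}). It also gives one inequality containing both minimality and hyperbolicity (Lemma~\ref{l:hyp}).

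The second mechanism is \emph{commutation with a contraction}. As in \cite{BLT}, one of $a_\pm$ inherits the hyperbolic fixed point of $a$, and this makes the other one trivial on a half-line. To treat the remaining half-line, \cite{BLT} builds linked pairs of fixed points and invokes the $C^1$ Sacksteder theorem of Deroin, Kleptsyn and Navas \cite{DKN}. We observe instead that a translate of that element is trivial near the fixed point and commutes with the contraction, so it is trivial on the whole basin (Proposition~\ref{p:half}).

We work one component at a time, on the interval and the circle together. Hence we need neither a reduction to actions without global fixed points nor the finite orbit theorem of \cite{BMNR}.

Kim and Koberda \cite{KK} give an exposition of the $C^1$ actions of $\BS(1,n)$, and G\'omez and Rivas \cite{GR} study smooth actions of general Baumslag-Solitar groups. Brum, Matte Bon, Rivas and Triestino \cite{BMRT} prove non-injectivity on the interval for every $\lambda>1$, an extension which we do not recover. Their proof combines \cite{BMNR} with their rigidity theorem for locally moving groups, which again relies on \cite{DKN}.

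\section{$C^1$ actions of the affine group}\label{s:aff}

\subsection{Elementary ingredients}

\begin{lem}\label{l:count}
Let $f,g\in\Diff^1_+(M)$, and let $K\subset M$ be an interval such that $|f^nK|\to0$ and $\sup_{f^nK}|\log Dg|\to0$ as $n\to+\infty$. Put
\[
g_i=f^{-i}gf^i,\qquad g_\eps=g_n^{\eps_n}\cdots g_1^{\eps_1}\quad\text{for }\eps\in\{0,1\}^n .
\]
There is a sequence $\delta_n=o(n)$ with the following property. If $I$ is an interval whose $2^n$ images $g_\eps(I)$ lie in $K$, and $N$ of these images are pairwise disjoint, then $|I|\le \exp(\delta_n)/N$.
\end{lem}

\begin{proof}
For $x\in I$, all the points $x_i=g_i^{\eps_i}\cdots g_1^{\eps_1}(x)$, $0\le i\le n$, lie in $K$. Differentiating the identity $f^ng_\eps=(g^{\eps_n}f)\cdots(g^{\eps_1}f)$ at $x$ gives
\[
\log Dg_\eps(x)=\sum_{i=1}^n\Big(\log Df(f^{i-1}x_{i-1})-\log Df(f^{i-1}x_n)+\eps_i\log Dg(f^ix_{i-1})\Big).
\]
The $i$th term is bounded in absolute value by $\eta_i=\osc_{f^{i-1}K}\log Df+\sup_{f^iK}|\log Dg|$, which tends to $0$. So $\delta_n=\eta_1+\dots+\eta_n$ is $o(n)$, and each $g_\eps(I)$ has length at least $\exp(-\delta_n)|I|$.
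\end{proof}

Disjointness will come from the following fact, which is immediate by induction:
\begin{equation}\label{e:sums}
\text{if $|z_{j+1}|\ge2|z_j|$ for all $j$, then sums over distinct subsets of the $z_j$ differ by at least $|z_1|$.}
\end{equation}

\begin{lem}\label{l:hyp}
Let $f,g\in\Diff^1_+(M)$ preserve an open interval $J$. Let $\pi\colon J\to\R$ be a continuous nondecreasing surjection with $\pi\circ f=\kappa\pi$ and $\pi\circ g=\pi+1$, where $\kappa\ge2$. Then $\pi$ is a homeomorphism, and $Df(s)\ge2$ at $s=\pi^{-1}(0)$.
\end{lem}

\begin{proof}
The commutator $h=fgf^{-1}g^{-1}$ has derivative $1$ at the right endpoint of $J$. The iterates under $f$ of $K=\pi^{-1}[1,+\infty)$ shrink to this endpoint, so Lemma~\ref{l:count} applies to $f,h,K$. We have
\[
\pi\circ f^{-i}hf^i=\pi+(\kappa-1)\kappa^{-i}.
\]
Put $I_n(y)=\pi^{-1}[y,y+\kappa^{-n})$. For $y\ge1$, the $2^n$ images $h_\eps(I_n(y))$ lie in $K$, and they are disjoint by \eqref{e:sums}. Therefore
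\[
\limsup_{n\to\infty}|I_n(y)|^{1/n}\le\tfrac12 .
\]
Applying a fixed power of $g$ extends this inequality to every $y\in\R$. In particular each fibre of $\pi$ is a point. Moreover $I_n(0)=f^{-n}I_0(0)$ shrinks to its endpoint $s$, so $|I_{n+1}(0)|/|I_n(0)|\to1/Df(s)$. Hence $1/Df(s)\le\frac12$.
\end{proof}

This already gives \cite[Thms.~1.2 and 6.10]{BLT}.

\begin{cor}\label{c:natural}
For any real $\lambda>1$, the defining action of $G_\lambda$ on $[-\infty,+\infty]$, or on $\R\cup\{\infty\}$, is not topologically conjugate to a $C^1$ action.
\end{cor}

\begin{proof}
Otherwise Lemma~\ref{l:hyp}, applied to a power of $a$ and to $b$, gives $Da(s)>1$ at the point $s$ corresponding to $0$. But $a=a_-a_+$, and each factor is the identity on one side of $s$.
\end{proof}

\subsection{The support of the translations}

From now on we fix a morphism $\rho\colon G_\lambda\to\Diff^1_+(M)$, and we denote elements and their images by the same letters. Set
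\[
H=\{r\in\Lambda: \rot(b_r)=0\},\qquad \Omega=\bigcup_{r\in H}\supp b_r\subset M .
\]
\emph{On the interval, $H$ is simply $\Lambda$.} In general, $r\mapsto\rot(b_r)$ is additive and invariant under multiplication by $\lambda$. So $H=\lambda H$ is a subgroup containing the ideal $(\lambda-1)\Lambda$. This ideal contains $P(1)=P(1)-P(\lambda)$, whence $m\Lambda\subset H$. Note that $a$ preserves $\Omega$.

\begin{lem}\label{l:component}
Every component $J$ of $\Omega$ is a component of $\supp b_e$ for some $e\in H$.
\end{lem}

\begin{proof}
Put $\beta_i=b_{m\lambda^i}$ for $0\le i<d$. Each $b_r$ has a nonzero power in $\langle\beta_0,\dots,\beta_{d-1}\rangle$, so $\Omega=\bigcup_i\supp\beta_i$. Given $x\in\Omega$, let $J$ be maximal among the components of the sets $\supp\beta_i$ which contain $x$. Suppose that some $\beta_i$ moves an endpoint $z$ of $J$. By commutativity $\beta_i(J)$ is then disjoint from $J$, so $J\cup\{z\}\subset\supp\beta_i$, against maximality. Thus the endpoints of $J$ are outside $\Omega$, and $J$ is the component of $x$ in $\Omega$.
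\end{proof}

Fix such $J$ and $e$. After changing the sign of $e$ if necessary, there is an increasing topological coordinate $J\cong\R$ in which $b_e$ is $x\mapsto x+1$. Every $b_r$, $r\in H$, preserves $J$ and commutes with $b_e$. The translation numbers of these maps define a morphism $\tau\colon H\to\R$ with $\tau(e)=1$.

Since $P(\lambda)=0$, the sequence $\tau(\lambda^ne)$ satisfies the linear recurrence with characteristic polynomial $P$. The roots $\mu$ of $P$ are simple, so
\begin{equation}\label{e:rec}
\tau(\lambda^ne)=\sum_{P(\mu)=0}\gamma_\mu\,\mu^n\qquad(n\in\Z),
\end{equation}
where the complex numbers $\gamma_\mu$ are not all zero.

\subsection{No component wanders}

\begin{prop}\label{p:periodic}
There is $k\ge1$ with $a^k(J)=J$. On the interval one can take $k=1$.
\end{prop}

\begin{proof}
The second assertion follows from the first. Suppose that the components $a^n(J)$, $n\in\Z$, are all distinct, so that their lengths tend to $0$ as $|n|\to\infty$. The map $g=b_e$ preserves each of them, and so has derivative $1$ somewhere in each. Hence Lemma~\ref{l:count} applies to $g$ and $K=J$, both for $f=a$ and for $f=a^{-1}$.

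No root of $P$ has modulus $1$, so we can choose a sign for which $R=\max\{|\mu|^{\pm1}:\gamma_\mu\ne0\}$ exceeds $1$. Take $f=a^{\mp1}$. Then $g_n=f^{-n}gf^n$ has translation number $t_n=\tau(\lambda^{\pm n}e)$. By \eqref{e:rec}, the vector $(t_n,\dots,t_{n+d-1})$ is the image of $(\gamma_\mu\mu^{\pm n})_\mu$ under a fixed invertible Vandermonde matrix. So there is $C\ge1$ with
\[
C^{-1}R^n\le\max\big(|t_n|,\dots,|t_{n+d-1}|\big)\le CR^n\qquad(n\ge0).
\]
Fix an integer $L\ge d$ with $R^L\ge2C^2$. For $j\ge1$, choose $n_j\in[jL,jL+d)$ attaining this maximum for $n=jL$. Then $|t_{n_1}|\ge2$ and $|t_{n_{j+1}}|\ge2|t_{n_j}|$.

By \eqref{e:sums}, the $2^\ell$ subproducts of $g_{n_1},\dots,g_{n_\ell}$ have translation numbers at mutual distance at least $2$. They therefore send a fundamental domain $I=[x,g(x))\subset J$ to disjoint intervals. Lemma~\ref{l:count} gives $|I|\le2^{-\ell}\exp(\delta_{(\ell+1)L})$. This tends to $0$ as $\ell\to\infty$, a contradiction.
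\end{proof}

For rational $\lambda$ one has $t_n=\lambda^n$, and one can just take $n_j=jL$.

\subsection{Each component is affine}

\begin{prop}\label{p:affine}
Let $a^k(J)=J$. There are a root $\mu$ of $P$, with $\kappa=\mu^k\in(0,+\infty)\setminus\{1\}$, and a homeomorphism $\pi\colon J\to\R$ such that
\[
\pi\circ a^k=\kappa\pi,\qquad \pi\circ b_r=\pi+\tau(r),\qquad\tau(\lambda^kr)=\kappa\,\tau(r)\qquad(r\in H).
\]
The group $\tau(H)$ is dense in $\R$. The fixed point $s=\pi^{-1}(0)$ of $a^k$ is hyperbolic: $Da^{kj}(s)\ge2$ for each $j\in\Z$ with $\kappa^j\ge2$.
\end{prop}

\begin{proof}
Put $f=a^k$ and $\kappa=\tau(\lambda^ke)$. In the coordinate where $b_e(x)=x+1$, the relation
\[
fb_r^n=b_{\lambda^kr}^n\,f
\]
with $r=e$ gives $f(x)=\kappa x+O(1)$, so $\kappa>0$. For general $r\in H$, letting $n\to\infty$, it then gives $\tau(\lambda^kr)=\kappa\tau(r)$. By \eqref{e:rec}, $\kappa=\mu^k$ whenever $\gamma_\mu\neq0$, so $\kappa\ne1$. Consequently $f(x)-x$ changes sign, and $f$ fixes some $s\in J$. Also the group $\tau(H)$ is dense, as it contains $\kappa^n$ for all $n\in\Z$. Define
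\[
\pi(x)=\sup\{\tau(r): r\in H,\ b_r(s)\le x\}.
\]
This function is finite and nondecreasing, and it satisfies $\pi\circ b_r=\pi+\tau(r)$. Since $f(s)=s$, it also satisfies $\pi\circ f=\kappa\pi$ and $\pi(s)=0$. Its image is dense, so it is continuous and onto. Now apply Lemma~\ref{l:hyp} to $f^j$ and $b_e$.
\end{proof}

\section{$C^1$ actions of $G_\lambda$}\label{s:G}

\subsection{One half acts trivially}

The next observation is standard, and is used in the same way in \cite{BLT,BMNR}.

\begin{lem}\label{l:finite}
Let $f\in\Diff^1_+(M)$, and let $Z$ be its centraliser in $\Diff^1_+(M)$.
\begin{enumerate}[(1)]
\item For $\eta>0$, only finitely many fixed points $x$ of $f$ satisfy $|\log Df(x)|\ge\eta$.
\item If $f$ has a hyperbolic fixed point $s$, then $\rot$ is a morphism on $Z$. It has finite image, and its kernel is the stabiliser of $s$.
\end{enumerate}
\end{lem}

\begin{proof}
The set in (1) is compact and discrete. For $\eta=|\log Df(s)|$, it contains $s$ and is preserved by $Z$. On the interval, $Z$ therefore fixes it pointwise. On the circle, $Z$ permutes it cyclically, through the rotation number.
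\end{proof}

\begin{prop}\label{p:half}
For each component $J$ of $\Omega$ there is a sign $\pm$ such that:
\begin{enumerate}[(1)]
\item some power of $a_\mp$ has a hyperbolic fixed point in $J$;
\item every $w\in G_\pm$ with $\rot(w)=0$ is the identity on $J$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $k$ and $s$ as in Proposition~\ref{p:affine}. The maps $a_\pm$ commute with $a^k$. By Lemma~\ref{l:finite}, after replacing $k$ by a multiple, both $a_\pm^k$ fix $s$. Their product is $a^k$, so $s$ is hyperbolic for one of them. The two cases being symmetric, assume that this holds for $u=a_-^k$.

The set $J\setminus\{s\}$ consists of the two components of $\supp a^k$ adjacent to $s$, so $u$ preserves $J$. The fixed points of $u$ in $J$ form an $a^k$-invariant set in which $s$ is isolated, so $s$ is the only one. Hence $u$ or $u^{-1}$ contracts all of $J$ to $s$.

Let $w\in G_+$ have rotation number $0$, and let $t\in H$, $t\ge0$. By \eqref{e:rel}, $w_t=b_twb_t^{-1}$ commutes with $u$. By Lemma~\ref{l:finite} it fixes $s$. In the coordinate $\pi$, this says that $w$ fixes every point of
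\[
T=\{-\tau(t):t\in H,\ t\ge0\}.
\]
As $T\cup(-T)=\tau(H)$ is dense, $T$ is dense in some open interval. Choose $t\ge0$ in $H$ with $-\tau(t)$ in this interval. Then $w_t$ is the identity near $s$. Since it commutes with $u$, it is the identity on all of $J$, and so is $w$.
\end{proof}

\subsection{Actions on the interval}

\begin{proof}[Proof of Theorem~\ref{t:key}]
Here $H=\Lambda$, $k=1$ and $\rot=0$. We take for our intervals the components $J$ of $\Omega$. By Proposition~\ref{p:affine} we have $\tau=\tau(1)\sigma_\kappa$ for a positive root $\kappa$ of $P$. So in the coordinate $\pi/\tau(1)$ on $J$, the maps $a$ and $b$ are $x\mapsto\kappa x$ and $x\mapsto x+1$. By Proposition~\ref{p:half}, one of $a_\pm$ is the identity on $J$, and so the other equals $a$ there. This proves that $J$ is invariant and satisfies (1). Outside $\Omega$ the element $b$ is trivial and the remaining generators $a,a_+$ commute, which is (2).

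Finally, $P$ has finitely many roots. So by Proposition~\ref{p:affine} there is $\eta>0$ such that each component contains a fixed point $s$ of $a$ with $|\log Da(s)|\ge\eta$. By Lemma~\ref{l:finite}, there are finitely many components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:interval}]
On each component of $\Omega$ the action is affine, and $b$ and $a_+ba_+^{-1}$ are translations. On the complement the action is abelian. So $c_1$ and the second derived subgroup act trivially everywhere.
\end{proof}

\section{Actions on the circle}\label{s:circle}

\subsection{General case}

\begin{proof}[Proof of Theorem~\ref{t:circle}(1)]
Define
\[
X_\pm=\{x\in\T:\ a_\pm^nb_r(x)=b_ra_\pm^n(x)\ \text{ for all }r\in\Lambda,\ n\in\Z\}.
\]

\begin{claim}
The sets $X_\pm$ are $G_\lambda$-invariant, and their union contains $\Omega$.
\end{claim}

\begin{proof}[Proof of Claim]
Put $v_r=b_ra_+b_r^{-1}$. A point $x$ is in $X_+$ exactly when, for each $n$, the point $v_r^n(x)$ does not depend on $r$. Conjugation by $A_\lambda$ permutes the $v_r$, so $A_\lambda$ preserves $X_+$. So does $a_+$, since $a_+^nb_ra_+^j(x)=a_+^{n+j}b_r(x)=b_ra_+^{n+j}(x)$ for $x\in X_+$. The case of $X_-$ is symmetric.

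Let $J$ be a component of $\Omega$, say with sign $+$ in Proposition~\ref{p:half}. Then $G_+$ centralises an element with a hyperbolic fixed point, so $\rot$ is a morphism on $G_+$. For $r\ge0$, the element $v_0^{-n}v_r^n\in G_+$ thus has rotation number $0$, and therefore $v_r^n=v_0^n$ on $J$. For arbitrary $r\in\Lambda$, choose $t\in H$ with $t\ge|r|$. As $b_t$ preserves $J$, on $J$ we have
\[
v_r^n=b_t^{-1}v_{r+t}^nb_t=b_t^{-1}v_t^nb_t=v_0^n .
\]
Hence $J\subset X_+$.
\end{proof}

On $X_\pm$, the group acting is generated by $A_\lambda$ and the central element $a_\pm$, so it is metabelian. Moreover $a_+b^ja_+^{-1}$ acts as $b_j$ on $X_+$ and as $b_{\lambda j}$ on $X_-$. So every $c_j$ is trivial on both sets.

On the invariant set $Y=\T\setminus(X_+\cup X_-)$, all $b_r$ with $r\in H$ are trivial. Hence so is $c_j$ for $j\in H$, and in particular for $j=m$. It remains to see that the action on $Y$ is metabelian. There $a$ is central, because $\lambda-1\in H$, and $v_r$ depends only on $r$ modulo $H$. Choosing a positive representative, we see from \eqref{e:rel} that $v_r$ commutes with $a_-$, and hence with $v_0=aa_-^{-1}$. After conjugating by translations, all the $v_r$ commute on $Y$. Together with $a$, they generate an abelian normal subgroup with cyclic quotient.
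\end{proof}

\subsection{An example}

The construction uses the sums of slope jumps over cosets of $(\lambda-1)\Lambda$, which are familiar from the work of Bieri and Strebel \cite{BS}.

\begin{proof}[Proof of Theorem~\ref{t:circle}(2)]
By Gauss's lemma $\Lambda\cong\Z[t,t^{-1}]/(P)$. So there is a ring morphism $\Lambda\to\Z/m\Z$, $x\mapsto\bar x$, with $\bar\lambda=1$. In the defining action, each $g\in G_\lambda$ has finitely many breakpoints, all in $\Lambda$, and its pieces are of the form $x\mapsto\lambda^nx+r$ with $r\in\Lambda$. By continuity, $\theta(g)=\bar r$ is the same for all pieces. Thus $\overline{g(x)}=\bar x+\theta(g)$ for $x\in\Lambda$, and $\theta$ is a morphism. For $i\in\Z/m\Z$ put
\[
\nu_g(i)=\sum_{x\in\Lambda,\ \bar x=i}\log_\lambda\frac{D^+g(x)}{D^-g(x)}\in\Z,
\]
where $D^\pm$ are the one-sided derivatives. The chain rule gives $\nu_{gh}(i)=\nu_g(i+\theta(h))+\nu_h(i)$.

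Let $\psi\ne\mathrm{id}$ be a $C^\infty$ diffeomorphism of $[0,1]$ which is the identity near the endpoints. Then
\[
\rho(g)(i+x)=i+\theta(g)+\psi^{\nu_g(i)}(x)\qquad(i\in\Z/m\Z,\ x\in[0,1])
\]
defines a $C^\infty$ action on the circle $\R/m\Z$. In it, $b$ is the rotation by $1$, while $a_+$ is $\psi$ on $[0,1]$ and the identity elsewhere. Let $b'=a_+ba_+^{-1}$, and take $x\in[0,1]$ with $\psi(x)\ne x$. Then
\[
bb'(x)=2+\psi^{-1}(x),\qquad b'b(x)=\begin{cases}2+\psi(x)&\text{if }m=2,\\ 2+x&\text{if }m\ge3.\end{cases}
\]
These points differ, so $\rho(c_1)\neq\mathrm{id}$.
\end{proof}

\end{document}
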